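# A SHORT PROOF OF FIXED-DOMAIN ASYMPTOTIC NORMALITY FOR EXACT AND TAPERED MAXIMUM LIKELIHOOD ESTIMATORS

Claude

*Autonomous unpublished manuscript*

Du, Zhang and Mandrekar (2009) proved that, for a Matérn process observed on a bounded interval, the exact and the tapered maximum likelihood estimators (MLEs) of the microergodic parameter have the same normal limit. We give a short, self-contained proof. It rests on Bessel's inequality for trigonometric sums and makes no use of equivalence of Gaussian measures. The proof needs a weaker condition on the taper, and shows that each estimator is within $O(1/n)$, in root mean square, of the same scaled chi-squared variable. A convexity argument then covers joint estimation of the variance and the scale, including the exponential model.

*AMS subject classifications.* Primary 62M30; secondary 62F12, 60G15.

**1. Introduction.** Likelihood inference for a large spatial data set is limited by the cost of factoring its covariance matrix. Suppose that a stationary Gaussian process $X(t)$ with mean 0 and covariance function $K(h;\theta,\sigma^2)$ is recorded at $n$ sites. If the data vector $\mathbf X_n=(X(t_1),\ldots,X(t_n))'$ has covariance matrix $\mathbf V_n(\theta,\sigma^2)$, its log-likelihood is

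$$l_n(\theta,\sigma^2)=-\tfrac12\{n\log 2\pi+\log\det\mathbf V_n+\mathbf X_n'\mathbf V_n^{-1}\mathbf X_n\}.\tag{1.1}$$

Tapering lowers the cost by replacing $K$ with $KK_{\rm tap}$, where $K_{\rm tap}$ is a continuous correlation function, chosen with compact support so that the matrix becomes sparse. We write $l_{n,\rm tap}$ for (1.1) after this replacement. The statistical question is whether maximizing $l_{n,\rm tap}$ loses efficiency when the sites accumulate in a bounded region.

For the Matérn model with smoothness $\nu$, Zhang (2004) showed that $\sigma^2\theta^{2\nu}$ can be estimated consistently in this framework, although $\sigma^2$ and $\theta$ separately cannot. Kaufman, Schervish and Nychka (2008) obtained consistency under tapering. Ying (1991) found the limit law of the exact MLE in the exponential case. Du, Zhang and Mandrekar (2009), hereafter DZM, found it on the line for every $\nu$, with and without tapering. This is their Theorem 5, the result we reprove. Wang and Loh (2011) extended it to dimensions up to three and to shrinking tapers, and Kaufman and Shaby (2013) allowed $\theta$ to be estimated. More recently, Simas and Wallin (2026) treated unknown smoothness on regular grids.

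The proof in DZM has two heavy parts. The fluctuation of a quadratic form is controlled through Radon–Nikodym derivatives of equivalent Gaussian measures. Its mean is controlled by factoring the difference of two covariance functions through specially constructed compactly supported kernels, whose Fourier transforms have no zeros and decay at prescribed rates. Wang and Loh (2011) keep a construction of this type and add a mollification. We replace both parts by one inequality, (A.3) below, which takes a few lines to prove and controls the mean and the fluctuation together.

The ingredients have precedents. Simultaneous diagonalization and Bessel's inequality occur in DZM, where the inequality is applied to the factors just mentioned. Our Lemma 2 is an integrated version of the Taylor estimate in their Lemma 4. Pointwise bounds for Fourier transforms of compactly supported functions are classical in the theory of equivalent measures [Ibragimov and Rozanov (1978), Chapter III], and Castruccio (2026) uses one to bound a Hilbert–Schmidt norm and deduce equivalence. Avron et al. (2017) bound a ridge-regularized analogue of the sum in (A.3), also by means of a windowed exponential. Our contribution is to apply such a pointwise bound directly to the finite-sample eigenvalues, which gives the limit law at once.

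Section 2 states the main theorem. Section 3 treats the exponential model, which in our approach comes after the general one. The proofs are in Appendices A and B. Appendix A alone is the complete proof of the main theorem.

**2. General Matérn model.** Let $\nu>0$ be known, and let

$$K(h;\theta,\sigma^2)=\frac{\sigma^2(\theta|h|)^\nu}{\Gamma(\nu)2^{\nu-1}}\mathcal K_\nu(\theta|h|),$$

where $\mathcal K_\nu$ is the modified Bessel function of the second kind. Put $m=\sigma^2\theta^{2\nu}$ and $\alpha=\nu+1/2$. The standard spectral representation of this model [Stein (1999), Chapter 2] is

$$K(h;\theta,\sigma^2)=m\int e^{i\lambda h}f_\theta(\lambda)\,d\lambda,\qquad f_\theta(\lambda)=\frac{c_\nu}{(\theta^2+\lambda^2)^{\alpha}},\tag{2.1}$$

with $c_\nu=\Gamma(\alpha)/\{\sqrt\pi\,\Gamma(\nu)\}$. The true parameter values are $\theta_0$, $\sigma_0^2$ and $m_0=\sigma_0^2\theta_0^{2\nu}$, and all probabilities and expectations refer to them. By Bochner's theorem, $K_{\rm tap}(h)=\int e^{iuh}\mu(du)$ for a symmetric probability measure $\mu$. We use two conditions.

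(C1) The sites $t_1,\ldots,t_n$ are distinct and lie in a fixed bounded interval $D$. They may change with $n$.

(C2) $\int|u|^{2\nu+1}\mu(du)<\infty$.

Condition (A3) of DZM asks that $\mu$ have a density bounded by $M(1+u^2)^{-\nu-1/2-\varepsilon}$ for some $\varepsilon>\max\{1/2,1-\nu\}$. This implies (C2), and $\varepsilon>1/2$ is already enough.

Fix any $\theta_1>0$. Let $\hat\sigma_n^2$ and $\hat\sigma^2_{n,\rm tap}$ maximize $l_n(\theta_1,\sigma^2)$ and $l_{n,\rm tap}(\theta_1,\sigma^2)$, respectively, over $\sigma^2>0$. Define

$$S_n=\mathbf X_n'[\mathbf V_n(\theta_0,\sigma_0^2)]^{-1}\mathbf X_n,$$

which has the $\chi_n^2$ distribution. Throughout, $C$ and $c$ denote positive finite constants that may change from line to line and depend neither on $n$ nor on the sites.

THEOREM 1. *Assume* (C1).

(i) *As $n\to\infty$,*

$$\sqrt n\,(\hat\sigma_n^2\theta_1^{2\nu}-m_0)\xrightarrow{d}N(0,2m_0^2).$$

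(ii) *If* (C2) *also holds, then*

$$\sqrt n\,(\hat\sigma_{n,\rm tap}^2\theta_1^{2\nu}-m_0)\xrightarrow{d}N(0,2m_0^2).$$

*In either case, the estimator $\hat m_n$ of $m_0$ satisfies, for every $n$,*

$$E(\hat m_n-m_0S_n/n)^2\le C/n^2.\tag{2.2}$$

Theorem 1 contains Theorem 5 of DZM. Part (i) is the case of part (ii) in which $\mu$ is the point mass at 0, so one proof serves for both. Since $S_n$ does not depend on the taper or on $\theta_1$, (2.2) also shows that the two estimators differ by $O(1/n)$ in root mean square.

**3. Exponential model and joint estimation.** For $\nu=1/2$, the covariance function is $\sigma^2e^{-\theta|h|}$. In this case DZM also maximized over both parameters in a rectangle, using a separate argument based on the Markov property. The next theorem handles that problem for every $\nu$.

Let $J=[a,b]\times[\sigma_-^2,\sigma_+^2]$, where $0<a\le b$ and $0<\sigma_-^2\le\sigma_+^2$. On $J$, the parameter $m$ ranges from $m_-=\sigma_-^2a^{2\nu}$ to $m_+=\sigma_+^2b^{2\nu}$. Let $\Pi(x)$ be the point of $[m_-,m_+]$ nearest to $x$.

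THEOREM 2. *Assume* (C1) *and* (C2). *Let $(\hat\theta,\hat\sigma^2)$ be a measurable maximizer of $l_{n,\rm tap}$ over $J$, and put $\hat m_{n,J}=\hat\sigma^2\hat\theta^{2\nu}$. Then*

$$E\{\hat m_{n,J}-\Pi(m_0S_n/n)\}^2\le C/n^2.\tag{3.1}$$

*If $m_-\le m_0\le m_+$, then $\hat m_{n,J}\to m_0$ almost surely. If $m_-<m_0<m_+$, then*

$$\sqrt n\,(\hat m_{n,J}-m_0)\xrightarrow{d}N(0,2m_0^2).$$

For the exponential model, DZM assume, among other things, that $K_{\rm tap}'(h)$ is $O(h)$ as $h\downarrow0$. Then $1-K_{\rm tap}(h)=O(h^2)$, and Fatou's lemma gives

$$\int u^2\mu(du)\le\liminf_{h\downarrow0}\frac{2\{1-K_{\rm tap}(h)\}}{h^2}<\infty.$$

This is (C2) for $\nu=1/2$. We therefore recover their Theorem 2, without its conditions on the spacing of the sites.

One correction is needed. Their statement also allows $m_0$ to equal $m_-$ or $m_+$. The error $\hat m_{n,J}-m_0$ then cannot change sign, so the normal limit fails. In those cases (3.1) shows that the limit is a normal law censored at 0.

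**4. Discussion.** The proof of Theorem 1 needs only that the eigenvalues $\rho_k$ of the true covariance matrix relative to the fitted one satisfy $\sum_k|\rho_k-1|=o(\sqrt n)$. On the line this sum is bounded. The likelihood comparisons and the trace estimate in Theorems 1, 3 and 4 of DZM, which serve there as intermediate steps, are not required.

Compact support of the taper plays no part in the argument, and neither does denseness of the sites. We have kept to the setting of DZM, with one dimension and a fixed taper. For higher dimensions and shrinking tapers, see Wang and Loh (2011).

## APPENDIX A: PROOFS FOR SECTION 2

Let $w(\lambda)=(1+\lambda^2)^\alpha$. Since $1+(\lambda+u)^2\le2(1+\lambda^2)(1+u^2)$,

$$w(\lambda+u)\le2^\alpha w(\lambda)w(u).\tag{A.1}$$

For an even, positive, integrable function $g$, let $\mathbf V[g]$ be the matrix with entries $\int e^{i\lambda(t_j-t_k)}g(\lambda)\,d\lambda$. For $\mathbf y\in\mathbb R^n$, put $p_{\mathbf y}(\lambda)=\sum_jy_je^{i\lambda t_j}$. Then

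$$\mathbf y'\mathbf V[g]\mathbf z=\int p_{\mathbf y}\,\overline{p_{\mathbf z}}\;g\,d\lambda.\tag{A.2}$$

In particular, $\mathbf V[g]$ is positive definite, because the sites are distinct. Two lemmas precede the proof of the theorem.

LEMMA 1. *Assume* (C1). *Let $f$ and $g$ be even, positive and integrable, with $g\ge c/w$. Then the eigenvalues $\rho_1,\ldots,\rho_n$ of $\mathbf V[g]^{-1}\mathbf V[f]$ satisfy*

$$\sum_{k=1}^n|\rho_k-1|\le C\int w\,|f-g|\,d\lambda,$$

*where $C$ depends only on $c$, $\nu$ and $D$.*

PROOF. Diagonalize the two matrices simultaneously: choose $\mathbf y_1,\ldots,\mathbf y_n$ with $\mathbf y_j'\mathbf V[g]\mathbf y_k=\delta_{jk}$ and $\mathbf y_j'\mathbf V[f]\mathbf y_k=\rho_k\delta_{jk}$. By (A.2), the functions $p_k=p_{\mathbf y_k}$ are orthonormal in $L^2(g\,d\lambda)$, and

$$\rho_k-1=\int|p_k|^2(f-g)\,d\lambda.$$

It is therefore enough to show that

$$\sum_{k=1}^n|p_k(\lambda)|^2\le Cw(\lambda)\qquad\text{for all }\lambda.\tag{A.3}$$

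Take any smooth, compactly supported function equal to 1 on $D$, and write it as $\int e^{iut}\psi(u)\,du$ with $\psi$ a Schwartz function. For $t\in D$ we have $e^{i\lambda t}=\int e^{ixt}\psi(x-\lambda)\,dx$. Hence

$$p_k(\lambda)=\int p_k(x)\,\frac{\psi(x-\lambda)}{g(x)}\,g(x)\,dx.$$

Thus the numbers $p_k(\lambda)$ are the inner products in $L^2(g\,dx)$ of an orthonormal system with a single function. Bessel's inequality and (A.1) give

$$\sum_{k=1}^n|p_k(\lambda)|^2\le\int\frac{|\psi(u)|^2}{g(\lambda+u)}\,du\le\frac{2^\alpha}{c}\,w(\lambda)\int|\psi(u)|^2w(u)\,du.$$

The last integral is finite, which proves (A.3). □

By (2.1), the tapered covariance function has spectral density $mg_\theta$, where

$$g_\theta(\lambda)=\int f_\theta(\lambda-u)\,\mu(du).$$

LEMMA 2. *Assume* (C2) *and fix $\theta>0$. Then $g_\theta\ge c/w$ and $\int w\,|g_\theta-f_{\theta_0}|\,d\lambda<\infty$.*

PROOF. Since $f_\theta\ge c/w$, (A.1) gives $g_\theta(\lambda)\ge c\,2^{-\alpha}w(\lambda)^{-1}\int w^{-1}d\mu$. This is the first claim.

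Differentiating $f_\theta$ in (2.1), once in $\theta$ and, separately, twice in $\lambda$, shows that

$$|f_\theta(\lambda)-f_{\theta_0}(\lambda)|+|f_\theta''(\lambda)|\le C(1+\lambda^2)^{-\alpha-1}.\tag{A.4}$$

So $w|f_\theta-f_{\theta_0}|$ is integrable, and it remains to treat $w|g_\theta-f_\theta|$. By the symmetry of $\mu$,

$$g_\theta-f_\theta=\tfrac12\int\Delta_u\,\mu(du),\qquad\Delta_u(\lambda)=f_\theta(\lambda+u)+f_\theta(\lambda-u)-2f_\theta(\lambda).$$

On $|\lambda|\le2|u|$, use $w(\lambda)\le4^\alpha w(u)$ and $\int|\Delta_u|\,d\lambda\le4\int f_\theta\,d\lambda$. On $|\lambda|>2|u|$, Taylor's theorem gives $\Delta_u(\lambda)=u^2f_\theta''(\xi)$ with $|\xi|\ge|\lambda|/2$, so $w(\lambda)|\Delta_u(\lambda)|\le Cu^2/\lambda^2$ by (A.4). Adding the two ranges,

$$\int w\,|\Delta_u|\,d\lambda\le Cw(u)+C|u|.$$

The right-hand side is $\mu$-integrable by (C2), and Tonelli's theorem finishes the proof. □

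PROOF OF THEOREM 1. As noted in Section 2, it suffices to treat the tapered estimator. Put $f=f_{\theta_0}$ and $g=g_{\theta_1}$. The true covariance matrix is $m_0\mathbf V[f]$, and the fitted one is $m\mathbf V[g]$. Maximizing over $m$ gives

$$\hat m_n=\mathbf X_n'\mathbf V[g]^{-1}\mathbf X_n/n.$$

Take $\mathbf y_k$ and $\rho_k$ as in the proof of Lemma 1, so that

$$\mathbf V[g]^{-1}=\sum_k\mathbf y_k\mathbf y_k',\qquad\mathbf V[f]^{-1}=\sum_k\rho_k^{-1}\mathbf y_k\mathbf y_k'.$$

The variables $Z_k=\mathbf y_k'\mathbf X_n/\sqrt{m_0\rho_k}$ are independent $N(0,1)$, and

$$n\hat m_n=m_0\sum_k\rho_kZ_k^2,\qquad S_n=\sum_kZ_k^2.$$

Since $EZ_k^4=3$, Minkowski's inequality and Lemmas 1 and 2 yield

$$\{E(n\hat m_n-m_0S_n)^2\}^{1/2}\le\sqrt3\,m_0\sum_k|\rho_k-1|\le C.$$

This is (2.2). Consequently,

$$\sqrt n\,(\hat m_n-m_0)=m_0\frac{S_n-n}{\sqrt n}+O_P(n^{-1/2}),$$

and the central limit theorem for $\chi_n^2$ gives the limit $N(0,2m_0^2)$. □

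## APPENDIX B: PROOFS FOR SECTION 3

Write $Q(\theta)=\mathbf X_n'\mathbf V[g_\theta]^{-1}\mathbf X_n$ and $L(\theta)=\log\det\mathbf V[g_\theta]$. Both are smooth in $\theta$. The monotonicity of $Q$ used below is due to Kaufman and Shaby (2013). We supplement it with convexity, in order to deal with maximizers on the boundary of $J$.

LEMMA 3. *Under* (C1) *and* (C2), *there are random variables $B_n\ge0$ with $EB_n^2\le C$ such that, for all $\theta\in[a,b]$,*

$$|Q(\theta)-Q(a)|+|Q'(\theta)|+|L'(\theta)|\le CB_n.$$

PROOF. Use the variable $s=\theta^{-2\alpha}$. The derivative

$$\partial_sf_\theta(\lambda)=c_\nu(1+\lambda^2s^{1/\alpha})^{-\alpha-1}$$

is positive and nonincreasing in $s$. Hence $f_\theta$, $g_\theta$ and, by (A.2), every form $\mathbf z'\mathbf V[g_\theta]\mathbf z$ are nondecreasing and concave in $s$. The same holds for $L$, because $\log\det$ is increasing and concave on positive definite matrices. It also holds for

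$$-Q=\min_{\mathbf z}\{\mathbf z'\mathbf V[g_\theta]\mathbf z-2\mathbf z'\mathbf X_n\}.$$

Set $B_n=\{L(a)-L(2b)\}+\{Q(2b)-Q(a)\}$, a sum of two nonnegative terms. For $\theta\in[a,b]$, monotonicity gives $|Q(\theta)-Q(a)|\le B_n$. Concavity, applied to the chord between the values of $s$ at $2b$ and at $\theta$, gives

$$|\partial_sL|+|\partial_sQ|=\partial_s(L-Q)\le\frac{B_n}{b^{-2\alpha}-(2b)^{-2\alpha}}.$$

As $ds/d\theta$ is bounded on $[a,b]$, the stated inequality follows.

Finally, $Q(2b)-Q(a)$ is bounded in mean square, by (2.2) with $\theta_1=a$ and $\theta_1=2b$. Lemmas 1 and 2, applied with $f=g_a$ and $g=g_{2b}$, give

$$L(a)-L(2b)=\sum_k\log\rho_k\le\sum_k|\rho_k-1|\le C.$$

Thus $EB_n^2\le C$. □

PROOF OF THEOREM 2. Write $\hat m$ for $\hat m_{n,J}$. The pair $(\hat\theta,\hat m)$ minimizes

$$F(\theta,m)=n\log m+L(\theta)+Q(\theta)/m$$

over the image of $J$. At this point, $\partial_mF=\{n\hat m-Q(\hat\theta)\}/\hat m^2$, and $|\partial_\theta F|\le CB_n$ by Lemma 3.

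If $\hat m<m_+$, then one of $\hat\sigma^2$ and $\hat\theta$ can be increased within $J$ while the other is held fixed. Accordingly,

$$\partial_mF\ge0\qquad\text{or}\qquad\partial_mF+\frac{\hat\theta}{2\nu\hat m}\,\partial_\theta F\ge0.$$

In both cases Lemma 3 gives $n\hat m\ge Q(a)-CB_n$. In the same way, $\hat m>m_-$ implies $n\hat m\le Q(a)+CB_n$. Since $m_-\le\hat m\le m_+$, we always have

$$\Pi\Big(\frac{Q(a)-CB_n}{n}\Big)\le\hat m\le\Pi\Big(\frac{Q(a)+CB_n}{n}\Big).$$

The map $\Pi$ is 1-Lipschitz, so

$$n\,|\hat m-\Pi(m_0S_n/n)|\le CB_n+|Q(a)-m_0S_n|.$$

Now (3.1) follows from Lemma 3 and from (2.2) with $\theta_1=a$.

The bound (3.1) is summable in $n$, and so is $E(S_n/n-1)^4=12(n+4)/n^3$. By the Borel–Cantelli lemma, $\hat m\to\Pi(m_0)$ almost surely, which gives the consistency claim. If $m_-<m_0<m_+$, then $\Pi(m_0S_n/n)=m_0S_n/n$ with probability tending to 1. The normal limit then follows from (3.1) and the central limit theorem for $\chi^2_n$. □

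## REFERENCES

AVRON, H., KAPRALOV, M., MUSCO, C., MUSCO, C., VELINGKER, A. and ZANDIEH, A. (2017). Random Fourier features for kernel ridge regression: Approximation bounds and statistical guarantees. In *Proc. 34th International Conference on Machine Learning*. arXiv:1804.09893.

CASTRUCCIO, S. (2026). A general framework for identifiability and estimation of microergodic parameters: The Matérn model and beyond. arXiv:2612.10006.

DU, J., ZHANG, H. and MANDREKAR, V. S. (2009). Fixed-domain asymptotic properties of tapered maximum likelihood estimators. *Ann. Statist.* **37** 3330–3361.

IBRAGIMOV, I. A. and ROZANOV, Y. A. (1978). *Gaussian Random Processes*. Springer, New York.

KAUFMAN, C. G., SCHERVISH, M. J. and NYCHKA, D. W. (2008). Covariance tapering for likelihood-based estimation in large spatial data sets. *J. Amer. Statist. Assoc.* **103** 1545–1555.

KAUFMAN, C. G. and SHABY, B. A. (2013). The role of the range parameter for estimation and prediction in geostatistics. *Biometrika* **100** 473–484.

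SIMAS, A. B. and WALLIN, J. (2026). Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling. arXiv:2610.09105.

STEIN, M. L. (1999). *Interpolation of Spatial Data: Some Theory for Kriging*. Springer, New York.

WANG, D. and LOH, W.-L. (2011). On fixed-domain asymptotics and covariance tapering in Gaussian random field models. *Electron. J. Stat.* **5** 238–269.

YING, Z. (1991). Asymptotic properties of a maximum likelihood estimator with data from a Gaussian process. *J. Multivariate Anal.* **36** 280–296.

ZHANG, H. (2004). Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. *J. Amer. Statist. Assoc.* **99** 250–261.
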